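# Long chirped pulses diagnose a state of ultracold atoms without motional bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Absorption of a frequency-chirped pulse by $N$ interacting atoms moving in a trap is studied to all orders in the field. For a gapped ground state we prove that the probability of absorbing no photon obeys a Beer–Lambert law in the one-particle density, with an error that vanishes as the pulse gets longer. Recoil, the wave front and spontaneous emission drop out of the limit. The pair density follows from weak two-photon absorption at any pulse duration, given enough bandwidth. With a cavity mode added, the law yields density correlations of every order at any field strength.

## Introduction

Most of what is known about ultracold gases has been read off from light. Atoms keep moving while they are illuminated, so an image need not show the state that was prepared. The best present methods stop this motion with a pinning lattice [1] or outrun it with microsecond exposures [2].

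Ołdziejewski and Rzążewski [3] examined the problem microscopically, for two trapped atoms in a weak rectangular pulse and without spontaneous emission. For vanishing duration, their one-photon and two-photon absorption probabilities reproduce the one-particle and two-body densities. For a duration comparable to the inverse level spacing, the probabilities depend on the wave front and can be strongly distorted.

A way around this restriction is suggested by multistate Landau–Zener theory. Brundobler and Elser [4] conjectured a formula for the survival of a level of extremal slope, which was derived in [5,6]. A no-go rule forbids some transitions within a band of such levels [7]. Closest to our work are Wubs *et al.* [8] and Saito *et al.* [9]. They obtained the survival probability $\exp(-2\pi\langle\mathcal V^2\rangle/\beta)$ for a qubit and a bath starting in their ground state, with coupling $\mathcal V$ and sweep rate $\beta$, and proposed it as a probe of the bath. These results concern a constant coupling acting for all times. In infinite dimension they rest on a formal summation of the perturbation series, with no error estimate. Decay [10] and finite duration [11] are well understood for two levels.

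Here we prove such a law for a pulse of finite energy, with unbounded and dissipative Hamiltonians and an explicit error bound. Without decay, its infinite-duration limit is the formula of [4–9], which we do not claim as new. The new results are the finite-duration theorem, an exponential bound on heating, and long-pulse measurements of the density and its correlations. They remove the short-pulse and two-atom restrictions of [3]. For the density they also remove the weak-field restriction and the neglect of spontaneous emission.

## Model

We consider $N$ identical two-level atoms, bosons or fermions, and set $\hbar=1$. The pulse has the envelope $f(t)=e^{-t^2/2T^2}$. Its frequency rises as $\omega_0+\beta t$, with $\beta>0$. In the rotating frame and the rotating wave approximation,

$$H(t)=H_S-\beta tK+f(t)(V+V^\dagger).\tag{1}$$

For absorption imaging,

$$K=\hat n=\sum_i|e\rangle_i\langle e|,\qquad V=\lambda\sum_i\epsilon(\mathbf r_i)\sigma_+^i .\tag{2}$$

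The beam profile $\epsilon$ is any bounded complex function and includes the recoil phase. The coupling $\lambda$ need not be small.

The term $H_S=H_0-iG$ contains the kinetic energy, the trap and the interactions, all of which may depend on the internal states. The operator $G$ describes spontaneous emission, possibly collective, in the evolution conditioned on no emission.

We use only the following properties.

- **(A1)** The Hilbert space is a finite sum of eigenspaces $\mathcal H_0,\dots,\mathcal H_M$ of $\hat n$. The operators $H_0,G,K$ are self-adjoint and conserve $\hat n$. Both $G$ and $K$ are bounded and vanish on $\mathcal H_0$, with $G\ge0$ and $K\ge\hat n$.
- **(A2)** The restriction $h$ of $H_S$ to $\mathcal H_0$ has a normalized ground state $\phi$, with $h\phi=0$ and $h\ge\Gamma>0$ on its orthogonal complement.
- **(A3)** $V$ raises $\hat n$ by one, and $\|V^\dagger\chi\|\le\Omega\|\hat n^{1/2}\chi\|$ for all $\chi$.

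For Eq. (2), the Cauchy–Schwarz inequality gives (A3) with $\Omega=\sqrt N\lambda\sup|\epsilon|$. We write

$$\kappa=\Omega^2/\beta,\qquad L=1+\kappa,\qquad v=V\phi,\qquad w=K^{-1}v .$$

Let $\Pi_0$ project on $\mathcal H_0$, and let $\Pi_\perp$ project on the complement of $\phi$ in $\mathcal H_0$. The state $\Psi$ starts from $\Psi(-\infty)=\phi$. The measured quantity is

$$P_0=\lim_{t\to\infty}\|\Pi_0\Psi(t)\|^2 .$$

It is the probability that nothing has been spontaneously emitted and no atom is left excited, so that no photon has been removed from the beam.

## Solutions

A photon returned to a rising chirp is more energetic than one absorbed earlier, and a ground state cannot supply the difference. We make this quantitative by shifting time into the complex plane, a device familiar from adiabatic theory [5,12]. The shift damps the excited sectors so strongly that they can be eliminated with a controlled error.

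**Complex shift.** For $\operatorname{Im}s\ge0$ define

$$i\dot\Psi_s=H(t+s)\Psi_s,\qquad\Psi_s(-\infty)=\phi,\qquad F(s)=\lim_{t\to\infty}e^{iht}\Pi_0\Psi_s(t).$$

Then $P_0=\|F(0)\|^2$. The propagator generated by $H_S-\beta(t+s)K$ is a contraction and leaves $\phi$ fixed. It is analytic in $s$ because $K$ is bounded. The function $f(t+s)$ is integrable in $t$, locally uniformly in $s$, so the Dyson series in the drive converges locally uniformly. Hence $F$ is analytic in the upper half-plane and continuous up to the real axis.

For real $s$ we have $\Psi_s(t)=\Psi_0(t+s)$, and therefore $e^{ihs}F(s)=F(0)$. Since $h\ge0$, the left side is also analytic in the upper half-plane and continuous up to its boundary. It is thus constant, which gives the exact identity

$$F(0)=e^{-hy}F(iy),\qquad y>0 .\tag{3}$$

From now on we take

$$y=\frac{T}{2L},\qquad z=t+iy,\qquad b=\beta y,$$

and $f$ stands for $f(z)$.

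**Approximate solution.** On $\mathcal H_1$ let $R=(H_S-\beta zK)^{-1}$. The imaginary part of $H_S-\beta zK$ is at most $-bK\le-b$. Hence $\|R\|$ and $\|K^{1/2}RK^{1/2}\|$ are at most $1/b$, and

$$\|\dot R\|=\beta\|RKR\|\le \frac1{by}.$$

Define

$$\xi=-fRv,\qquad\zeta=-fh^{-1}\Pi_\perp V^\dagger\xi,\qquad E=f\langle v|\xi\rangle,$$

$$a(t)=\exp\Big(-i\int_{-\infty}^tE\,dt'\Big),\qquad\Phi=a(\phi+\xi+\zeta).\tag{4}$$

Direct substitution gives $i\dot\Phi-H(z)\Phi=a\delta$. The components of $\delta$ in $\mathcal H_0,\mathcal H_1,\mathcal H_2$ are

$$\delta_0=E\zeta+i\dot\zeta,\qquad\delta_1=E\xi+i\dot\xi-fV\zeta,\qquad\delta_2=-fV\xi .\tag{5}$$

By (A3), $V$ has norm at most $\Omega\sqrt{n+1}$ on $\mathcal H_n$. It follows that

$$\|\xi\|\le\frac{|f|\Omega}b,\qquad|E|\le\frac{|f|^2\Omega^2}b,\qquad\|\zeta\|\le\frac{|f|^2\Omega^2}{b\Gamma}.$$

Put $p=\|\hat n^{-1/2}(\delta_1+\delta_2)\|$ and $J=|f|^2\Omega^2/b+2|z|/T^2+1/y$. Using $\dot f=-zf/T^2$, we obtain

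$$\|\delta_0\|\le\frac{|f|^2\Omega^2}{b\Gamma}J,\qquad p\le\frac{|f|\Omega}{b}\Big(J+\frac{|f|^2\Omega^2}{\Gamma}+|f|\Omega\Big).$$

In the variable $u=t/T$ we have $|f|^2\le1.3e^{-u^2}$ and $J\le L^2(3+2|u|)/T$. Also $\Omega^2/b=2\kappa L/T$. The Gaussian integrals then give

$$I_0\equiv\int\|\delta_0\|\,dt\le\frac{2.6(3\sqrt\pi+2)\kappa L^3}{\Gamma T}\le\frac{20L^4}{\Gamma T},\tag{6}$$

$$\begin{aligned}I_1\equiv\Big(\int\frac{p^2}b\,dt\Big)^{1/2}&\le\frac{2.83L^2}{\beta T}\Big[\frac{6.4L^2}T+1.52\Big(\frac{1.3L\beta}\Gamma+1.15\sqrt{L\beta}\Big)\Big]\\&\le L^4\Big(\frac{19}{\beta T^2}+\frac6{\Gamma T}+\frac5{\sqrt\beta\,T}\Big).\end{aligned}\tag{7}$$

**Error estimate.** Let $\chi=\Psi_{iy}-\Phi$, so that $\chi(-\infty)=0$, and let $q=\|\hat n^{1/2}\chi\|$. The operator $H(z)-H_0$ is bounded and continuous in $t$, and $\Phi$ lies in the domain of $H_0$. We may therefore differentiate $\|\chi\|^2$ in the interaction picture of $H_0$. By (A1) and (A3),

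$$\frac d{dt}\|\chi\|^2\le-2bq^2+4\Omega|\operatorname{Im}f|\,q\|\chi\|+2|a|pq+2|a|\,\|\delta_0\|\,\|\chi\| .\tag{8}$$

Maximizing over $q$ gives

$$\frac d{dt}\|\chi\|^2\le\nu\|\chi\|^2+\frac{|a|^2p^2}b+2|a|\,\|\delta_0\|\,\|\chi\|,\qquad\nu=\frac{4\Omega^2(\operatorname{Im}f)^2}b .\tag{9}$$

The total growth is bounded independently of $T$ and of the field strength. Indeed, $(\operatorname{Im}f)^2=(|f|^2-\operatorname{Re}f^2)/2$ and $\int f^2dt=\sqrt\pi\,T$, so

$$\Lambda\equiv\int\nu\,dt=2\sqrt\pi\,\kappa\,\frac Ty\big(e^{y^2/T^2}-1\big)\le2.1,\qquad e^{\Lambda/2}<3 .$$

The same rate controls $a$. The equation $(H_S-\beta zK)\xi=-fv$ implies $\operatorname{Im}(f\langle\xi|v\rangle)\ge b\|\xi\|^2$. Therefore

$$\operatorname{Im}E=2\operatorname{Im}f\,\operatorname{Re}\langle v|\xi\rangle-\operatorname{Im}(f\langle\xi|v\rangle)\le2\Omega|\operatorname{Im}f|\,\|\xi\|-b\|\xi\|^2\le\nu/4,$$

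and in particular $|a(t)|^2\le\exp\int_{-\infty}^t\nu$.

The function $Y=\|\chi\|^2\exp(-\int_{-\infty}^t\nu)$ thus obeys $\dot Y\le p^2/b+2\|\delta_0\|\sqrt Y$. Integration gives $\sqrt Y\le I_1+I_0$, so

$$\sup_t\|\chi\|\le3(I_0+I_1).$$

Now $\xi$ and $\zeta$ vanish as $t\to\infty$, and $e^{-hy}$ is a contraction that fixes $\phi$. Equation (3) therefore yields

$$\|F(0)-a(\infty)\phi\|\le80L^4\Big(\frac1{\Gamma T}+\frac1{\sqrt\beta\,T}\Big).\tag{10}$$

Here we used $\beta T^2\ge1$. In the opposite case the bound is trivial, because its left side is at most 4.

The estimate (9), applied to $\Psi_{iy}$ itself with no source term, gives $\|F(iy)\|\le3$. By Eq. (3),

$$\|\Pi_\perp F(0)\|\le3e^{-\Gamma y}.\tag{11}$$

**The exponent.** From Eq. (4), $|a(\infty)|^2=e^{-D_T}$ with

$$D_T=2\operatorname{Im}\int f(z)^2\langle v|R|v\rangle\,dt .\tag{12}$$

If $w$ lies in the domain of $H_S$, then

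$$Rv=\frac{RH_Sw-w}{\beta z},\qquad R^\dagger v=\frac{R^\dagger H_S^\dagger w-w}{\beta\bar z}.\tag{13}$$

Such vectors are dense, and $zR$ is bounded uniformly in $T$ at fixed $u$. Hence $\beta zRv\to-w$ for every $v$ as $T\to\infty$. Dominated convergence and $\int f(z)^2z^{-1}dt=-i\pi$ give

$$D_T\to D\equiv\frac{2\pi}\beta\langle\phi|V^\dagger K^{-1}V|\phi\rangle .\tag{14}$$

**Second order.** For regular beams the $1/T$ error is only a phase. To show this, assume that $G=0$ and that $w$ lies in the domain of $H_S$. We let $T\to\infty$ with the other parameters fixed. Each pointwise order estimate below carries a Gaussian factor in $u$, so integration over $t$ costs one power of $T$.

Let $\tilde\Psi$ solve the equation with $H(z)^\dagger$ backwards from $\tilde\Psi(\infty)=\phi$. Its approximation is $\tilde\Phi=\tilde a(\phi+\tilde\xi+\tilde\zeta)$, where

$$\tilde\xi=-\bar fR^\dagger v,\qquad\tilde\zeta=-\bar fh^{-1}\Pi_\perp V^\dagger\tilde\xi,\qquad\tilde a^*a=a(\infty).$$

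The preceding estimates hold with time reversed. Thus $\tilde\chi=\tilde\Psi-\tilde\Phi$ satisfies $\sup_t\|\tilde\chi\|=O(T^{-1})$. If only half of the term $-2bq^2$ in Eq. (8) is used in the maximization, integration also gives

$$b\int\|\hat n^{1/2}\tilde\chi\|^2dt=O(T^{-2}).$$

The product $\langle\tilde\Psi|\Psi_{iy}\rangle$ is constant. Differentiating $\langle\tilde\Psi|\Phi\rangle$ and using Eq. (3), we find

$$\langle\phi|F(0)\rangle=a(\infty)+i\int a\langle\tilde\Psi|\delta\rangle\,dt .$$

By Eqs. (6), (7) and Cauchy–Schwarz, $\tilde\chi$ contributes $O(T^{-2})$ to this integral. The remaining integrand is $a(\infty)(\langle\tilde\zeta|\delta_0\rangle+\langle\tilde\xi|\delta_1\rangle)$. All its terms are $O(T^{-3})$ except one, which Eq. (13) evaluates as

$$-f\langle\tilde\xi|V\zeta\rangle=\frac{f^4}{(\beta z)^2}\langle V^\dagger w|h^{-1}\Pi_\perp|V^\dagger w\rangle+O(T^{-3}).$$

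The matrix element is real. The integral of $f^4/z^2$ is also real, because $t\to-t$ conjugates the integrand. Hence

$$\langle\phi|F(0)\rangle=a(\infty)(1+i\varphi)+O(T^{-2}),$$

with $\varphi$ real and of order $T^{-1}$. Together with Eq. (11), this gives $P_0=e^{-D_T}+O(T^{-2})$.

Finally, both identities (13) give

$$\langle v|R|v\rangle=-\frac{\langle v|w\rangle}{\beta z}-\frac{\langle w|H_S|w\rangle}{(\beta z)^2}+O(T^{-3}).$$

The second term drops out of Eq. (12) by the same reality argument, so $D_T=D+O(T^{-2})$. We have proved the following.

**Theorem.** *Assume (A1)–(A3).*

*(a) For all $\beta,T>0$ and all field strengths,*

$$\Big|\sqrt{P_0}-e^{-D_T/2}\Big|\le80(1+\kappa)^4\Big(\frac1{\Gamma T}+\frac1{\sqrt\beta\,T}\Big),\tag{15}$$

*and $D_T\to D$ as $T\to\infty$.*

*(b) The probability that no photon is absorbed but the atoms leave their ground state is at most $9\exp[-\Gamma T/(1+\kappa)]$.*

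*(c) If $G=0$ and $K^{-1}V\phi$ lies in the domain of $H_S$, then $P_0=e^{-D}+O(T^{-2})$.*

The bound (15) is polynomial in $N$ and depends on $H_S$ only through the gap. The chirp rate is arbitrary, so the atoms may complete many oscillations while each resonance is crossed.

## Results

We now apply these formulas to the measurements considered in [3] and to higher correlations. We write $\rho$ for the one-particle density, normalized to $N$. The $k$-body density $\rho_k$ is normalized to $N!/(N-k)!$.

### One-particle density function

For the coupling (2), terms with different excited atoms are orthogonal. Equation (14) gives

$$\boxed{\ \lim_{T\to\infty}(-\ln P_0)=\frac{2\pi\lambda^2}\beta\int\rho(\mathbf r)|\epsilon(\mathbf r)|^2d\mathbf r\ }\tag{16}$$

Scanning a focused beam therefore maps $\rho$, convolved only with the beam intensity. This holds at any saturation. Neither the phase of $\epsilon$ nor the dynamics or lifetime of the excited state appears.

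As an example take the most distorted case in [3]. It consists of two ideal bosons in one dimension and the profile

$$\epsilon=(\sigma\sqrt\pi)^{-1}e^{-(x-x_0)^2/\sigma^2}\operatorname{sgn}x .$$

In oscillator units $\rho=2e^{-x^2}/\sqrt\pi$, and

$$D=\frac{4\lambda^2}{\beta\sigma\sqrt{\sigma^2+2}}\exp\Big(-\frac{2x_0^2}{\sigma^2+2}\Big).$$

This is the same undistorted Gaussian as for a beam without the sign change.

For $G=0$ the finite-duration exponent is explicit. Let $\mu$ be the spectral measure of $H_S$ in the vector $v$. Moving the contour in Eq. (12) to the real axis gives

$$D_T=\frac{2\pi}\beta\int e^{-\omega^2/\beta^2T^2}d\mu(\omega).$$

Suppose, as in [3], that $H_S$ does not depend on the internal states. Take local potentials, which may include one-dimensional contact interactions, and a profile with two bounded derivatives. Only the kinetic energy then fails to commute with $\epsilon$, and

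$$\|[H_S,\epsilon(\mathbf r_i)]\phi\|\le\omega_\epsilon\equiv\frac1m\Big(\|\nabla_i\phi\|\sup|\nabla\epsilon|+\tfrac12\sup|\nabla^2\epsilon|\Big).\tag{17}$$

Part (c) of the theorem applies. Moreover, $\int\omega^2d\mu\le N\lambda^2\omega_\epsilon^2$, so

$$0\le D-D_T\le\frac{2\pi N\lambda^2\omega_\epsilon^2}{\beta^3T^2}.$$

The atomic motion is essential for Eq. (16). For immobile, independent atoms the theorem applies separately at each position. The limit of $P_0$ is then

$$\Big\langle\exp\Big[-\frac{2\pi\lambda^2}\beta\sum_i|\epsilon(\mathbf r_i)|^2\Big]\Big\rangle .$$

By Jensen's inequality this exceeds $e^{-D}$ whenever the sum fluctuates. The motion that distorts an unchirped image is what makes $\ln P_0$ linear in the density here.

### Two-body wave function

For two atoms in a harmonic trap, $\phi$ is a centre-of-mass Gaussian times a function of $\mathbf r_1-\mathbf r_2$ [13]. In oscillator units the Fourier transform of the density is

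$$\hat\rho(\mathbf k)=2e^{-k^2/8}\big\langle e^{-i\mathbf k\cdot(\mathbf r_1-\mathbf r_2)/2}\big\rangle .$$

For this system, Eq. (16) thus determines all of $|\phi(\mathbf r_1,\mathbf r_2)|^2$ at any field strength. The inversion amplifies noise at large $k$, so we also give a direct method, valid for any $N$ and any trap. It combines Dicke enhancement [14] with the frequency integration that defines the static structure factor [15].

We keep the assumptions leading to Eq. (17) and work to lowest order in the fields, as in [3]. Now $\phi$ may be any eigenstate of $h$, and no gap is needed.

First a resonant pulse, uniform over the cloud, excites each atom with a small amplitude $\vartheta$. We neglect its recoil, as is done in [3] for a beam along the tightly confined direction. It then commutes with the motion, whatever its duration. Averaging over its phase leaves a mixture of symmetric Dicke states. The state with one excitation has weight $N\vartheta^2$ to leading order.

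Next comes the chirped pulse. Let $P_2$ be the term of order $\vartheta^2\lambda^2$ in the probability of finding two excited atoms. The other leading terms, of orders $\vartheta^4$ and $\lambda^4$, are single-beam signals and can be subtracted.

Acting on the one-excitation Dicke state, $V$ produces $\lambda v_2/\sqrt N$, where

$$v_2=\sum_{i<j}[\epsilon(\mathbf r_i)+\epsilon(\mathbf r_j)]\,\phi\,|e_ie_j\rangle .$$

Let $\mu_2$ be the spectral measure of $v_2$, with energy counted from that of $\phi$. First-order perturbation theory gives

$$P_2=\vartheta^2\lambda^2\int\Big|\int f(t)e^{i\omega t-i\beta t^2/2}dt\Big|^2d\mu_2(\omega)=\frac{2\pi\vartheta^2\lambda^2T}B\int e^{-\omega^2/B^2}d\mu_2(\omega).$$

Here $B=(\beta^2T^2+T^{-2})^{1/2}$ is the bandwidth. By Eq. (17), $\int\omega^2d\mu_2\le2N(N-1)\omega_\epsilon^2$. Hence, for every $T$ and $\beta$,

$$P_2=\frac{\pi\vartheta^2\lambda^2T}B\Big[\iint\rho_2(\mathbf r,\mathbf r')|\epsilon(\mathbf r)+\epsilon(\mathbf r')|^2-\Delta\Big],\qquad0\le\Delta\le\frac{4N(N-1)\omega_\epsilon^2}{B^2}.\tag{18}$$

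Take two real spots with either relative sign, $\epsilon=u_1\pm u_2$. Up to the two errors bounded in Eq. (18),

$$P_2^+-P_2^-=\frac{8\pi\vartheta^2\lambda^2T}B\Big[\iint\rho_2(\mathbf r,\mathbf r')u_1(\mathbf r)u_2(\mathbf r')+(N-1)\int\rho\,u_1u_2\Big].$$

The last term vanishes for separated spots. For two atoms $\rho_2=2|\phi|^2$.

The bias in Eq. (18) is controlled by the bandwidth alone. It vanishes for short unchirped pulses, and it also vanishes as $T^{-2}$ for long chirped ones. By linearity the result extends to thermal states of finite kinetic energy.

### Higher-order correlation functions

Correlations can be measured beyond the weak-field limit if one light mode is quantized. Cavity scattering and transmission spectra are known to reveal the number statistics of atoms whose motion is neglected during probing [16]. The theorem supplies a version for moving atoms.

For a far-detuned cavity mode $c$ with loss rate $\gamma$, we take

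$$H(t)=h+(UX-i\gamma)c^\dagger c-\beta t(1+\alpha X)c^\dagger c+f(t)(Qc^\dagger+Q^\dagger c).$$

Here $X=\sum_iI(\mathbf r_i)$, and $I\ge0$ is the bounded intensity profile of the mode. The parameter $\alpha\ge0$ allows a linear ramp of the dispersive shift. The pump amplitude $Q$ is a bounded function of the atomic positions.

With the photon number cut off at $M$, assumptions (A1) and (A3) hold for $\hat n=c^\dagger c$, $K=(1+\alpha X)\hat n$ and $\Omega=\sup|Q|$. Neither the bound (15) nor $D_T$ depends on $M$. The cutoff can be removed, because the $k$-th Dyson term is bounded by $(2\Omega\int f(t)\,dt)^k/\sqrt{k!}$ uniformly in $M$.

The probability that no photon leaks out of the cavity or remains in it therefore obeys Eq. (15), with

$$D=\frac{2\pi}\beta\Big\langle\frac{|Q|^2}{1+\alpha X}\Big\rangle .\tag{19}$$

For a transverse pump of uniform intensity, $Q=\lambda\sum_iu(\mathbf r_i)$, where $u$ is the product of the pump and mode profiles. Setting $\alpha=0$ gives the pair density at any pump strength and any cavity loss:

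$$D=\frac{2\pi\lambda^2}\beta\Big[\iint\rho_2(\mathbf r,\mathbf r')u(\mathbf r)u^*(\mathbf r')+\int\rho|u|^2\Big].$$

For pumping through a mirror, $Q=\lambda$. Since $X$ is bounded, for small $\alpha$

$$D=\frac{2\pi\lambda^2}\beta\sum_{k\ge0}(-\alpha)^k\langle X^k\rangle .$$

The dependence on $\alpha$ thus determines every moment of $X$. Suppose the profile can be shaped as $I=\sum_{j=1}^kc_jI_j$, with non-overlapping spots $I_j$. The coefficient of $c_1\cdots c_k$ in $\langle X^k\rangle$ is then

$$k!\int\rho_k(\mathbf r_1,\dots,\mathbf r_k)\,I_1(\mathbf r_1)\cdots I_k(\mathbf r_k).$$

Density correlations of every order are therefore obtained from long pulses.

## Conclusions

We have shown that the long-pulse bias found in [3] is removed by a rising frequency chirp. For any number of interacting atoms in a gapped ground state, the probability of no absorption measures the one-particle density at all field strengths, even with spontaneous emission. The error vanishes with increasing duration, as $T^{-2}$ for regular beams without decay. Heating without absorption is exponentially unlikely. Weak two-photon absorption gives the pair density with an error set by the bandwidth, and a cavity mode gives all density correlations nonperturbatively.

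The strong-field results require the stated direction of the chirp and a nondegenerate ground state. An initial excited fraction $\eta$ changes $P_0$ by at most $\eta$. The constants in Eq. (15) have not been optimized. For general traps and classical light alone, the pair density has been obtained only to lowest order in the fields.
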